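\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\widehat{\mathbb{C}}}
\newcommand{\CP}{\mathbb{P}\C^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tN}{\mathsf{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title[Rotated matings and an endomorphism of $\CP$]{Rotated matings, sphere-filling curves, and an endomorphism of $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nekrashevych showed that every dendrite slice of the Julia set of a certain endomorphism of $\CP$ can be mated with itself at a special gluing angle. We show that any two of these slices can be mated at almost every angle, and that the mating is realized by a sequence of quadratic rational maps. The angles at which the mating is not a sphere have Hausdorff dimension at most $\log_2\lambda\approx 0.551$, where $\lambda^3=\lambda^2+1$. This bound is sharp.
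\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The endomorphism
\[F(z,p)=\left(\left(\frac{2z}{p+1}-1\right)^2,\left(\frac{p-1}{p+1}\right)^2\right)\]
of $\CP$ is a skew product, which we write as $F(z,p)=(h_p(z),f(p))$. If $p$ belongs to the Julia set $\J$ of $f$, then the points over $p$ with bounded orbit form a dendrite $J(p)$. V.~Nekrashevych~\cite{nek} found a way to glue two copies of $J(p)$ into a sphere. The polynomials $h_p$ then become a sequence of Latt\`es maps, and the loop around the dendrite becomes a paper-folding curve. Here we allow any two slices and any gluing angle.

Let us describe the gluings. Take $p,q\in\J$, and put $p_n=f^n(p)$, $q_n=f^n(q)$. Let $\gamma_n:\R/\Z\to J(p_n)$ and $\gamma_n':\R/\Z\to J(q_n)$ be the Carath\'eodory loops, parametrized so that the polynomials act by $t\mapsto 2t$. For $\theta\in\R/\Z$, let $M_n(p,q,\theta)$ be the quotient of $J(p_n)\sqcup J(q_n)$ by the identifications
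\[\gamma_n(t)\sim\gamma_n'(2^n\theta-t).\]
The polynomials induce maps $M_0\to M_1\to\cdots$. We call $M=M_0$ the \emph{mating with gluing angle $\theta$}. A different choice of the starting points of the loops only shifts $\theta$ by a constant.

The matings of~\cite{nek} are those with $q=p$ and $\theta=2t$, where $\gamma_0=\gamma_0'$ and $\gamma_0(t)=p$. This gives one or two angles for each $p$. The basic example is the fixed point $q_*\approx-0.6478+1.7214i$ of $f$, for which one gets the twin dragon mating studied by J.~Milnor~\cite{milnor}.

Other angles can fail. If $\gamma_0(t)=\gamma_0(t')$ with $t\ne t'$, then gluing $J(p)$ to itself with $\theta=t+t'$ closes two rays into a cycle, and the quotient is not a sphere. For the twin dragon this produces a Cantor set of bad angles, whose negatives have binary expansions made of the blocks $0$ and $010$. Our first theorem says that, in terms of dimension, no pair of slices has more bad angles than this.

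Let $\lambda_1,\lambda_2,\lambda_3$ be the positive roots of
\[x^3=x^2+1,\qquad x^4=x^3+2,\qquad x^5=x^4+4,\]
and put $d_i=\log_2\lambda_i$. Then $d_1\approx 0.551$, $d_2\approx 0.626$, and $d_3\approx 0.682$.

\begin{theorem}\label{th:top}
For all $p,q\in\J$, the set of angles $\theta$ for which $M(p,q,\theta)$ is not a sphere is dense and has Hausdorff dimension at most $d_1$. For $p=q=q_*$ its dimension is equal to $d_1$.
\end{theorem}

To get a complex structure, glue the two dynamical planes along an annulus of thickness $y$ separating the dendrites, and let $y\to 0$. This is called \emph{equipotential gluing}, or slow mating. We mark the points $0,1,p$ of the first slice and the points $0,1,q$ of the second.

\begin{theorem}\label{th:conf}
Let $p,q\in\J$. For all $\theta$ outside a set of Hausdorff dimension at most $d_3$, equipotential gluing converges. Its limit is a sequence of quadratic rational maps $R_n$ together with sphere-filling curves $\Gamma_n:\R/\Z\to\CS$ of uniformly bounded multiplicity, such that
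\[R_n(\Gamma_n(t))=\Gamma_{n+1}(2t).\]
Each $\Gamma_n$ induces a homeomorphism $M_n(p,q,\theta)\to\CS$, and the six marked points remain distinct.
\end{theorem}

One might hope for convergence whenever the mating is a sphere with distinct marked points. This is false, and Theorem~\ref{th:conf} does not hold with $d_1$ in place of $d_3$.

\begin{theorem}\label{th:div}
For $p=q=q_*$ there is a set of angles of Hausdorff dimension at least $d_2$ for which the mating is a sphere with six distinct marked points, but the marked spheres of equipotential gluing are unbounded in moduli space as $y\to0$.
\end{theorem}

Thus the best constant in Theorem~\ref{th:conf} lies between $d_2$ and $d_3$. We do not determine it. We also do not give a necessary and sufficient condition for an individual angle. In particular, the Latt\`es gluings of~\cite{nek} identify marked points, so they are not among the matings produced by our method.

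For two post-critically finite quadratic polynomials and the classical gluing $\theta=0$, mateability is decided by the theorem of Rees, Shishikura and Tan~\cite{tan,shishikura}. Convergence of slow mating in that setting is studied in~\cite{jung:alg}, and ray connections in~\cite{jung:rays,sodre}. A cubic mating which is a sphere but is not conformal is described in~\cite{shishikuratan,cheritat}. Equipotential gluing goes back to Milnor; see~\cite{bek,pm} for the version with a complex parameter. These works concern one fixed pair of polynomials. For a typical triple $(p,q,\theta)$ there is no single Thurston map to which Thurston's theorem could be applied.

We use the estimates of Douady and Hubbard~\cite{dh} for the Thurston pullback, and we construct semiconjugacies by lifting isotopies, as in~\cite{shishikura}. The new step is to sum the Thurston weights of curves over the binary digits of $\theta$. This gives a drift inequality on moduli space, of the kind used for random walks by Eskin and Margulis~\cite{em}.

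Section~\ref{s:gluing} collects the definitions and the standard facts. In Section~\ref{s:curves} we classify preimages of curves and estimate their weights. In Section~\ref{s:tame} we deduce that the glued spheres usually return often to a compact part of moduli space, and in Section~\ref{s:conv} that such returns force convergence. Section~\ref{s:matings} contains the upper bounds of Theorems~\ref{th:top} and~\ref{th:conf}. The last section treats the twin dragon and gives both lower bounds.

\section{Equipotential gluing}\label{s:gluing}

\subsection{The slices}

The critical points of $f$ are $\pm1$, and $-1\mapsto\infty\mapsto1\mapsto0\mapsto1$. Hence $\J$ is a compact subset of $\C\setminus\{0,\pm1\}$. For $p\in\J$ the critical point $(p+1)/2$ of $h_p$ is different from $0,1,p$. The critical value is $0$, and
\[h_p(0)=1,\qquad h_p(1)=h_p(p)=f(p).\]
The set $J(p)$ is a dendrite, see~\cite[Section~3]{nek}.

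A \emph{coordinate} for $p$ is a conformal isomorphism $\varphi:\{|w|>1\}\to\C\setminus J(p)$ fixing infinity. The pairs $(p,\varphi)$ form a circle bundle over $\J$. The equation $h_p(\varphi(w))=\varphi_1(w^2)$ defines a continuous self-map $(p,\varphi)\mapsto(f(p),\varphi_1)$ of this bundle.

The map $\varphi$ extends to $|w|\ge1$, and the extension is jointly continuous in $(p,\varphi,w)$. Indeed, consider the hyperbolic metric of $\C$ with cone points of order two at $0,1,p$. The pullback by $h_p$ of the metric for $f(p)$ has the extra cone point $p+1$. By the Schwarz lemma, the maps $h_p$ are therefore uniformly expanding on bounded sets. So the ray segments $2^{-n-1}\le\log|w|\le2^{-n}$ have exponentially small lengths, uniformly in all parameters.

\subsection{The space of parameters}

Let $\mathcal B$ be the compact space of quadruples $\xi=(p,\varphi,q,\psi)$, where $\varphi$ and $\psi$ are coordinates for $p$ and $q$. We write $\xi_n$ for the $n$th image of $\xi$. Put
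\[\Omega=\mathcal B\times\{0,1\}^{\mathbb N},\qquad T(\xi,x_1x_2\ldots)=(\xi_1,x_2x_3\ldots).\]
The gluing angle of a parameter $\omega=(\xi,x)$ is $\theta=\sum x_k2^{-k}$, and $M(\omega)$ denotes the corresponding mating.

Let $Z\subset\Omega$ be closed and \emph{invariant}, i.e., $T(Z)\subset Z$. Denote by $Z_\xi(n)$ the set of prefixes of length $n$ of the sequences $x$ with $(\xi,x)\in Z$. The numbers $\nu_n(Z)=\max_\xi|Z_\xi(n)|$ are submultiplicative, so we can define
\[\kappa(Z)=\lim_{n\to\infty}\nu_n(Z)^{1/n}=\inf_n\nu_n(Z)^{1/n}.\]
For each $\xi$, the angles of the points of $Z$ over $\xi$ have Hausdorff dimension at most $\log_2\kappa(Z)$. If $Z_1\supset Z_2\supset\cdots$ are closed and invariant, then by compactness $\nu_n(Z_j)=\nu_n(\bigcap_i Z_i)$ for fixed $n$ and large $j$. Hence
\begin{equation}\label{eq:usc}
\lim_{j\to\infty}\kappa(Z_j)=\kappa\Bigl(\bigcap_j Z_j\Bigr).
\end{equation}

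\subsection{The glued spheres}

For $\omega\in\Omega$ and $y>0$, take the two discs
\[J(p)\cup\varphi(\{1<|w|<e^y\}),\qquad J(q)\cup\psi(\{1<|w|<e^y\}),\]
and identify $\varphi(w)$ with $\psi(e^{y+2\pi i\theta}/w)$. The result is a Riemann sphere $X(\omega,y)$. Its \emph{marked points} are the points $0,1,p$ of the first disc, denoted $a_0,a_1,a_2$, and the points $0,1,q$ of the second, denoted $b_0,b_1,b_2$. We identify $X(\omega,y)$ with $\CS$ by sending $a_0,a_1,a_2$ to $0,1,\infty$. We use the spherical metric of diameter $\pi$.

The polynomials $h_p$ and $h_q$ define a quadratic rational map
\[R=R_{\omega,y}:X(\omega,y)\to X(T\omega,2y).\]
Its critical values are $a_0,b_0$, and it acts on the marked points by
\[a_0\mapsto a_1\mapsto a_2\mapsto a_2,\qquad b_0\mapsto b_1\mapsto b_2\mapsto b_2.\]
We write $R^n:X(\omega,y)\to X(T^n\omega,2^ny)$ for the composition of $n$ such maps. All critical values of $R^n$ are marked. Its local degrees are at most two, since the critical points of $R$ are not marked.

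Changing the first digit of $\omega$ adds $1/2$ to $\theta$ and does not change $T\omega$. The deck involution $z\mapsto q+1-z$ of $h_q$ takes $\psi(w)$ to $\psi(-w)$. This gives the following rule.

\begin{lemma}\label{lem:digit}
The two values of the first digit give the same double cover of $X(T\omega,2y)$, with the same points $a_i$. Changing the digit replaces the points $b_i$ by their images under the deck involution.\qed
\end{lemma}

Define a surjection $H_{\omega,y}:[0,1]\times\R/\Z\to X(\omega,y)=\CS$ by
\[H_{\omega,y}(u,t)=\varphi(e^{uy+2\pi it})=\psi(e^{(1-u)y+2\pi i(\theta-t)}),\]
using the first formula for $u<1$ and the second for $u>0$. It is injective on $0<u<1$, and the identifications it makes do not depend on $y$. It is jointly continuous in $(\omega,y,u,t)$, and
\[R(H_{\omega,y}(u,t))=H_{T\omega,2y}(u,2t).\]
We say that equipotential gluing \emph{converges} if, for every $n$, the maps $H_{T^n\omega,y}$ and $R_{T^n\omega,y}$ converge uniformly as $y\to0$.

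\begin{lemma}\label{lem:stretch}
\textup{(1)} For $y/2\le y'\le y$, the map $\chi:X(\omega,y)\to X(\omega,y')$ defined by $\chi\circ H_{\omega,y}=H_{\omega,y'}$ is $2$-quasiconformal. These maps commute with the maps $R$.

\textup{(2)} Suppose that $\omega,\omega'$ have the same $\xi$ and that $|\theta-\theta'|\le y$. Then there is a $K_0$-quasiconformal map $X(\omega,y)\to X(\omega',y)$ preserving the marked points, where $K_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We use the wringing deformation of~\cite{bh}. For $\Re c>0$, map $\varphi(e^{u+iv})$ to $\varphi(e^{cu+iv})$, and extend by the identity on $J(p)$. This is a holomorphic motion of the sphere. By the $\lambda$-lemma~\cite{br} it is quasiconformal, with Beltrami coefficient bounded by $|c-1|/|c+1|$. Do the same with $\psi$. The two maps together change the gluing parameter $y+2\pi i\theta$ to $cy+2\pi i\theta$. Take $c=y'/y$ for (1), and $c=1+2\pi i(\theta'-\theta)/y$ for (2).
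\end{proof}

\subsection{Ray classes}

The \emph{ray} of angle $t$ is the arc $H_{\omega,y}([0,1]\times\{t\})$. The \emph{equator} is the curve $u=1/2$. Two points belong to the same \emph{ray class} if they are joined by a finite chain of rays. The mating $M(\omega)$ is obtained from $X(\omega,y)$ by collapsing the ray classes. A \emph{cycle} is a Jordan curve made of finitely many rays.

The next lemma is a version of a criterion of A.~Epstein, see~\cite[Propositions~4.3 and~4.12]{pm}.

\begin{lemma}\label{lem:moore}
If the ray classes are trees with a bounded number of rays, then $M(\omega)$ is a sphere. If there is a cycle, then it is not a sphere.
\end{lemma}

\begin{proof}
In the first case the equivalence relation is closed, since chains of bounded length form a compact family. The classes are connected and do not separate the sphere, and there is more than one class. By Moore's theorem the quotient is a sphere.

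Suppose that a class $C$ contains a cycle and that $M(\omega)$ is a sphere. Each of the other classes lies on one side of the cycle. A point does not disconnect a sphere, so one of the two sides is contained in $C$. Then $C$ contains the rays of an interval of angles. Hence, for some $n$, all rays of $T^n\omega$ lie in one class. Chains of rays lift under $R^n$, so $M(\omega)$ has at most $2^n$ points. This is a contradiction.
\end{proof}

\subsection{Short geodesics}\label{ss:short}

For a sphere $X$ with six marked points, let $V(X)$ be the reciprocal of the length of the shortest closed hyperbolic geodesic in their complement. We use the following standard facts, see~\cite[Sections~6 and~7]{dh}.

The function $V$ is continuous and proper on moduli space, so it has a positive lower bound. A $K$-quasiconformal map changes it by a factor of at most $K$. An annulus of modulus $m$ that avoids the marked points and has at least two of them on each side forces $V\ge m/\pi$.

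Call a primitive closed geodesic \emph{short} if its length is less than $1/2$. Short geodesics are simple and disjoint, so $X$ has at most three of them. Let $Y'$ be obtained from a hyperbolic surface $Y$ by removing $k$ points. By~\cite[Theorem~7.1]{dh}, every simple closed geodesic $\gamma$ of $Y$ satisfies
\begin{equation}\label{eq:dh}
\frac1{\ell_Y(\gamma)}\le\frac2\pi+2(k+1)+\sum_{\gamma'}\frac1{\ell_{Y'}(\gamma')},
\end{equation}
where $\gamma'$ runs through the short geodesics of $Y'$ homotopic to $\gamma$ in $Y$.

\section{Preimages of curves}\label{s:curves}

\subsection{Types of curves}

A simple closed curve avoiding the marked points is \emph{essential} if it has at least two of them on each side. In this section a \emph{curve} is an isotopy class of essential curves. A \emph{preimage} of a curve $\delta$ is a curve $\gamma$ represented by a component of $R^{-1}(\delta)$. Its \emph{weight} is the sum of $1/\deg$ over all such components.

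The \emph{type} of a curve is the partition of the marked points that it defines. We record it by one of its two sides. The following types are called \emph{persistent}:
\begin{itemize}
\item $\tA_i=\{a_i,b_i\}$, for $i=0,1,2$;
\item $\tL$, which stands for $\{a_0,a_1,b_1\}$ or $\{b_0,a_1,b_1\}$;
\item $\tN_i$, which stands for $\{a_i,b_1,b_2\}$ or $\{b_i,a_1,a_2\}$, for $i=1,2$.
\end{itemize}
All other types are called \emph{decaying}. We fix a curve in $X(T\omega,2y)$ and let the first digit of $\omega$ take both values.

\begin{lemma}\label{lem:types}
For either digit, a decaying curve has at most one preimage. This preimage is decaying and has weight at most $1$. Of two consecutive steps of this kind, at least one has weight $1/2$.

The persistent preimages of persistent curves are as follows.
\begin{center}
\begin{tabular}{c|l|l|c}
type & occur for & persistent preimages & weight of each\\ \hline
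$\tA_2$ & one digit & $\tA_2$ and $\tA_1$ & $1$\\
$\tA_1$ & one digit & $\tA_0$ & $1$\\
$\tA_0$ & one digit & one of $\tA_1,\tA_2,\tL$ & $2$\\
$\tL$ & both digits & $\tA_0$ & $1/2$\\
$\tN_2$ & one digit & $\tL$, and one of $\tA_1,\tA_2$ & $1$\\
$\tN_1$ & one digit & one of $\tN_1,\tN_2$ & $1$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Call a curve \emph{separating} if it separates the critical values $a_0,b_0$. The only persistent separating type is $\tL$.

The full preimage of a separating curve is connected and has degree two. Its side containing a marked point lies over the side containing the image of that point. In particular, it does not separate $a_1$ from $a_2$, or $b_1$ from $b_2$.

Suppose that the original curve has $a_2,b_2$ on one side. Then the preimage is essential only if $a_1,b_1$ are both on the other side. This is the type $\tL$, and the preimage has type $\tA_0$. Suppose instead that $a_2,b_2$ are on different sides. Then the preimage separates $\{a_1,a_2\}$ from $\{b_1,b_2\}$, which no persistent type does. This settles the separating curves.

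A non-separating curve bounds a disc without critical values. Let $S\subset\{a_1,a_2,b_1,b_2\}$ be the set of marked points in this disc. The disc lifts to two discs, each of degree one. If $a_1\in S$, then exactly one of them contains $a_0$. If $a_2\in S$, then one contains $a_1$ and the other contains $a_2$. The same holds for the points $b_i$. By Lemma~\ref{lem:digit}, changing the digit exchanges the points $b_i$ between the two discs.

Write $i'=3-i$ for $i\in\{1,2\}$. Up to exchanging the letters $a$ and $b$, the marked points of the two discs are as follows, for some $i,j\in\{1,2\}$ depending on the curve.
\begin{center}
\begin{tabular}{l|l|l}
$S$ & one digit & the other digit\\ \hline
$a_2,b_2$ & $\{a_2,b_2\},\ \{a_1,b_1\}$ & $\{a_2,b_1\},\ \{a_1,b_2\}$\\
$a_1,b_1$ & $\{a_0,b_0\},\ \emptyset$ & $\{a_0\},\ \{b_0\}$\\
$a_1,a_2,b_1,b_2$ & $\{a_0,a_i,b_0,b_j\},\ \{a_{i'},b_{j'}\}$ & $\{a_0,a_i,b_{j'}\},\ \{a_{i'},b_0,b_j\}$\\
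$a_2,b_1,b_2$ & $\{a_j,b_0,b_j\},\ \{a_{j'},b_{j'}\}$ & $\{a_{j'},b_0,b_j\},\ \{a_j,b_{j'}\}$\\
$a_1,b_1,b_2$ & $\{a_0,b_0,b_j\},\ \{b_{j'}\}$ & $\{b_0,b_j\},\ \{a_0,b_{j'}\}$\\
$a_1,b_2$ & $\{a_0,b_1\},\ \{b_2\}$ & $\{a_0,b_2\},\ \{b_1\}$\\
$a_1,a_2$ & $\{a_0,a_i\},\ \{a_{i'}\}$ & $\{a_0,a_i\},\ \{a_{i'}\}$
\end{tabular}
\end{center}
The first five rows are the types $\tA_2,\tA_1,\tA_0,\tN_2,\tN_1$. Two essential lifts are isotopic only in the third row, where the discs contain all six points and the weight is $2$. In that row, if $i=j$, the first entry has type $\tA_{i'}$ and the second is decaying. If $i\ne j$, the first entry is decaying and the second has type $\tL$. The other four rows can be read directly.

The last two rows are the non-separating decaying types. Each has a single preimage. It has weight $1$ and is separating and decaying, so the next step, if there is one, has weight $1/2$.
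\end{proof}

\subsection{Sums of weights}

Fix $\xi\in\mathcal B$, a sequence $x$, and $n\ge1$. For words $w$ of length $n$, the parameter $T^n(\xi,wx)=(\xi_n,x)$ does not depend on $w$. Let $\delta$ be a curve in its sphere.

A \emph{lineage} of $\delta$ over $w$ is a sequence of curves $\delta=\delta_n,\delta_{n-1},\ldots,\delta_0$, where $\delta_k$ lies in the sphere of $T^k(\xi,wx)$ and is a preimage of $\delta_{k+1}$. Its weight is the product of the weights of its steps. Inessential curves have only inessential lifts. Hence the total weight of the lineages ending at $\delta_0$ is the sum of $1/\deg$ over the components of $(R^n)^{-1}(\delta)$ isotopic to $\delta_0$.

For $0<s\le1$, let $W_s(\delta,w)$ be the sum of the $s$th powers of the weights of all lineages of $\delta$ over $w$. Let $\mu_s$ be the positive root of $\mu^3=\mu^2+2^s$. Note that $\mu_s>\lambda_1>\sqrt2$, and that $\mu_s\to\lambda_1$ as $s\to0$.

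\begin{proposition}\label{pr:weights}
Let $Z$ be closed and invariant, let $0<s\le1$, and let
\begin{equation}\label{eq:rho}
\rho>\max\bigl(\mu_s,\,2^{-s/2}\kappa(Z)\bigr).
\end{equation}
Then $\sum_{w\in Z_\xi(n)}W_s(\delta,w)\le C\rho^n$, where $C$ does not depend on $\xi,x,n,\delta$.
\end{proposition}

\begin{proof}
Put $\mu=\mu_s$ and
\begin{gather*}
v(\tA_0)=1,\qquad v(\tA_1)=\mu^{-1},\qquad v(\tA_2)=2^{-s}\mu,\\
v(\tL)=2^{1-s}\mu^{-1},\qquad v(\tN_1)=v(\tN_2)=3.
\end{gather*}
Since $\mu^3=\mu^2+2^s$ and $\sqrt2<\mu<2$, we have
\begin{gather*}
v(\tA_2)+v(\tA_1)=\mu v(\tA_2),\qquad v(\tA_0)=\mu v(\tA_1),\qquad 2\cdot2^{-s}v(\tA_0)=\mu v(\tL),\\
2^s\max\bigl(v(\tA_1),v(\tA_2),v(\tL)\bigr)\le\mu v(\tA_0),\qquad v(\tL)+\max\bigl(v(\tA_1),v(\tA_2)\bigr)\le3\mu.
\end{gather*}
Take a persistent curve, and sum $(\text{weight})^s\,v$ over both digits and all persistent preimages. By Lemma~\ref{lem:types}, the result is at most $\mu$ times the value of $v$ on the original curve. So the entirely persistent lineages of length $l$, over all $2^l$ words, contribute at most $C\mu^l$.

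Every other lineage becomes decaying at some curve $\delta_k$ and stays decaying. The steps down to $\delta_k$ depend only on the last $n-k$ digits of $w$. They contribute at most $C\mu^{n-k}$, because the step producing $\delta_k$ involves two digits and at most two preimages, of weight at most $2$.

The first $k$ digits of $w$ form one of at most $\nu_k(Z)$ words. Over each of them, $\delta_k$ has at most one lineage, of weight at most $2^{-(k-1)/2}$. The whole sum is therefore at most
\[C\sum_{k=0}^n\mu^{n-k}\,\nu_k(Z)\,2^{-sk/2},\]
which is $O(\rho^n)$ by~\eqref{eq:rho}.
\end{proof}

\section{Tame parameters}\label{s:tame}

For $0\le n\le N$ put $X_{n,N}(\omega)=X(T^n\omega,2^{n-N})$. These spheres are the successive pullbacks of $X(T^N\omega,1)$, which belongs to a compact family.

\begin{defi}
Fix $V_0,\eta>0$. A parameter $\omega$ is \emph{thick at level $N$} if $V(X_{n,N}(\omega))\le V_0$ for at least $\eta N$ indices $n\in[0,N]$. Otherwise it is \emph{thin at level $N$}. Let $\G(V_0,\eta,N_0)$ be the set of parameters that are thick at all levels $N\ge N_0$. A parameter is \emph{tame} if it belongs to one of these sets.
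\end{defi}

Being thin at a given level is an open condition, so $\G(V_0,\eta,N_0)$ is compact. Since $X_{n+1,N+1}(\omega)=X_{n,N}(T\omega)$, a parameter $\omega$ is tame if and only if $T\omega$ is tame.

\begin{proposition}\label{pr:count}
Let $Z,s,\rho$ be as in Proposition~\ref{pr:weights}. There exist $V_0,\eta,N_0$ with the following property. Let $e_N$ be the maximum over $\xi$ of the number of prefixes of length $N$ of sequences $x$ such that $(\xi,x)$ belongs to $Z$ and is thin at level $N$. Then
\[\sum_{N\ge N_0}e_N\rho^{-N}\le1.\]
\end{proposition}

\begin{proof}
Choose $\rho_2<\rho_1<\rho$ satisfying~\eqref{eq:rho}. Fix a block length $l$. Let $Y=X((\xi_l,x),2^ly)$, and let $Y_w=X((\xi,wx),y)$ for words $w$ of length $l$.

Apply~\eqref{eq:dh} to the shortest geodesic of $Y_w$, removing the full preimage under $R^l$ of the marked points of $Y$. After this removal $R^l$ is a covering. So each $\gamma'$ in~\eqref{eq:dh} covers a short geodesic $\delta$ of $Y$, and its length is $\deg\cdot\ell_Y(\delta)$. Since $s\le1$, we get
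\[V(Y_w)^s\le C_l+V(Y)^s\sum_\delta W_s(\delta,w),\]
where $\delta$ runs through the at most three short geodesics of $Y$. Proposition~\ref{pr:weights} gives
\[\sum_{w\in Z_\xi(l)}V(Y_w)^s\le2^lC_l+3C\rho_2^l\,V(Y)^s.\]
Choose $l$ so that $3C\rho_2^l\le\rho_1^l/2$. Then there are constants $V_1$ and $A\ge1$ such that
\begin{equation}\label{eq:drift}
\sum_{w\in Z_\xi(l)}V(Y_w)^s\le c(Y)\rho_1^l\,V(Y)^s,
\end{equation}
where $c(Y)=1$ if $V(Y)>V_1$, and $c(Y)=A$ otherwise.

Let $k=\lfloor N/l\rfloor$. Consider the words $w=w_1\ldots w_k$ with $w_i\in Z_{\xi_{(i-1)l}}(l)$. By invariance of $Z$, they include all words of $Z_\xi(kl)$. The sphere $Y_i(w)=X_{il,kl}(\xi,w00\ldots)$ depends only on $w_{i+1},\ldots,w_k$. Summing over $w_1$, then over $w_2$, and so on, and using~\eqref{eq:drift} each time, we obtain
\begin{equation}\label{eq:sum}
\sum_wV(Y_0(w))^s\prod_{i=1}^kc(Y_i(w))^{-1}\le\rho_1^{kl}\,V(Y_k)^s\le C\rho_1^N.
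\end{equation}

Put $V_0=2^lK_0V_1$. Suppose that $(\xi,x)\in Z$ is thin at level $N$ and that $x$ starts with $w$. By Lemma~\ref{lem:stretch}, the spheres $X_{il,N}(\xi,x)$ and $Y_i(w)$ are $2^lK_0$-quasiconformally equivalent. So fewer than $\eta N$ of the spheres $Y_i(w)$ have $V\le V_1$. Since $V$ is bounded below, $w$ contributes at least a fixed multiple of $A^{-\eta N}$ to~\eqref{eq:sum}. Hence $e_N\le C(\rho_1A^\eta)^N$. Choose $\eta$ with $\rho_1A^\eta<\rho$, and then choose $N_0$ large.
\end{proof}

\begin{corollary}\label{cor:entropy}
Every closed invariant set $Z$ with $\kappa(Z)>\lambda_1$ contains a tame parameter.
\end{corollary}

\begin{proof}
For small $s$ there is a number $\rho<\kappa(Z)$ satisfying~\eqref{eq:rho}. Take $V_0,\eta,N_0$ from Proposition~\ref{pr:count}. If $Z$ has no tame points, then every point of $Z$ is thin at some level $N\ge N_0$. By compactness we may assume that $N\le N_1$ for a fixed $N_1$. Cutting off the corresponding prefix gives
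\[\nu_n(Z)\le\sum_{N=N_0}^{N_1}e_N\,\nu_{n-N}(Z)\qquad(n>N_1).\]
By induction $\nu_n(Z)\le C\rho^n$, which contradicts $\rho<\kappa(Z)$.
\end{proof}

\begin{corollary}\label{cor:returns}
For every $\rho>\lambda_3$ there is a set $\G=\G(V_0,\eta,N_0)$ with the following property. For each $\xi$, the angles of the parameters $(\xi,x)$ whose orbits visit $\G$ only finitely often have Hausdorff dimension at most $\log_2\rho$.
\end{corollary}

\begin{proof}
Take $Z=\Omega$, so that $\kappa(Z)=2$. Define $s\in(0,1)$ by $2^s=4/\lambda_3^2$. Then $\mu_s=2^{1-s/2}=\lambda_3$, and Proposition~\ref{pr:count} applies.

Suppose that the orbit of $(\xi,x)$ never visits $\G$. Then every point of the orbit is thin at some level $N\ge N_0$, and we can cut off the corresponding prefixes one after another. Doing this $k$ times, we cover the angles of all such parameters by dyadic intervals $I$ of length at most $2^{-k}$, with
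\[\sum_I|I|^{\log_2\rho}\le\Bigl(\sum_{N\ge N_0}e_N\rho^{-N}\Bigr)^k\le1.\]
So these angles have dimension at most $\log_2\rho$. The set in the statement is a countable union of preimages of such sets under iterates of the doubling map.
\end{proof}

\section{Convergence}\label{s:conv}

\begin{proposition}\label{pr:conv}
Let $\G=\G(V_0,\eta,N_0)$. The spheres $X(\omega,y)$, for $\omega\in\G$ and $y\le1$, lie in a compact subset of moduli space. As $y\to0$, the maps $H_{\omega,y}(u,t)$ converge uniformly in $\omega\in\G$, $u$ and $t$ to a limit $\Gamma_\omega(t)$ that does not depend on $u$.
\end{proposition}

\begin{proof}
Let $\omega\in\G$, $N\ge N_0$, $y=2^{-N}$, and $y/2\le y'\le y$. Put
\[X_n=X(T^n\omega,2^ny),\qquad X_n'=X(T^n\omega,2^ny'),\]
and let $\chi_n:X_n\to X_n'$ be the maps of Lemma~\ref{lem:stretch}. Call an index $n$ \emph{thick} if $V(X_n)\le V_0$. Choose $m$ so that each of the intervals $[0,m]$ and $[m,N]$ contains at least $\eta N/2$ thick indices. The constants $C$ and $\beta<1$ below depend only on $V_0,\eta,N_0$.

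\emph{Step 1: contraction in Teichm\"uller space.} Let $\tau_n$ be the Teichm\"uller distance between $X_n$ and $X_n'$, marked by $\chi_n$. The pullback map does not increase distances, so $\tau_n\le\tau_{n+1}\le\frac12\log2$. Its coderivative is the push-forward $R_*$ of quadratic differentials with at most simple poles at the marked points, with the $L^1$ norm, see~\cite[Section~3]{dh}.

Suppose that $\|R_*\phi\|=\|\phi\|\ne0$. Equality in the triangle inequality shows that $\phi$ is invariant under the deck involution. The images of $a_0$ and $b_0$ under this involution are not marked, so $a_0$ and $b_0$ are not poles of $\phi$. A non-zero differential has at least four poles, so the poles of $\phi$ are exactly $a_1,a_2,b_1,b_2$. Then the poles of $R_*\phi$ lie in $\{a_0,b_0,a_2,b_2\}$. By the same argument, the next push-forward strictly decreases the norm.

Hence the composition of two pullback maps has derivative of norm less than $1$ everywhere. This norm depends continuously on the point of moduli space, up to finitely many choices of square roots. So it is at most $\beta<1$ on the compact set $V\le2V_0$. If $n+2$ is thick, then the geodesic from $X_{n+2}$ to $X_{n+2}'$ lies in this set, and $\tau_n\le\beta\tau_{n+2}$. Therefore
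\begin{equation}\label{eq:tau}
\tau_0\le\tau_m\le C\beta^{\eta N/4}.
\end{equation}
Summing over $N$, we see that $X(\omega,y)$ stays at bounded distance from $X(\omega,1)$. This proves the first statement.

\emph{Step 2: expansion of orbifold metrics.} Let $\sigma_n$ be the hyperbolic metric of $X_n$ with cone points of order two at the six marked points. Then $R^*\sigma_{n+1}$ is the hyperbolic metric with the same cone points and two more, namely the second preimages of $a_1$ and $b_1$. By the Schwarz lemma $\sigma_n<R^*\sigma_{n+1}$. By compactness, after increasing $\beta$, we have $\sigma_n\le\beta R^*\sigma_{n+1}$ whenever $n+1$ is thick. Hence
\[\sigma_0\le C\beta^{\eta N/2}(R^m)^*\sigma_m.\]

Let $k$ be a $K$-quasiconformal self-map of $X_m$, isotopic to the identity relative to the marked points. Lifting the isotopy under $R^m$ gives a self-map $k_0$ of $X_0$. We claim that
\begin{equation}\label{eq:move}
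\operatorname{dist}_{\sigma_0}(z,k_0(z))\le C(K)\beta^{\eta N/2}\qquad\text{for all }z\in X_0.
\end{equation}
The local degrees of $R^m$ are at most two, so the universal orbifold covering $\mathbb D\to X_m$ factors through $R^m$. Lift the isotopy to $\mathbb D$. We get a $K$-quasiconformal map of $\mathbb D$ that covers $k_0$ and commutes with a cocompact Fuchsian group. It is therefore the identity on the boundary circle. By compactness of normalized quasiconformal maps, it moves points by a hyperbolic distance bounded in terms of $K$ only. So $k_0$ moves points by a bounded distance in the metric $(R^m)^*\sigma_m$, and~\eqref{eq:move} follows.

By Step 1, the metric $\sigma_0$ dominates a fixed multiple of the spherical metric. So~\eqref{eq:move} also holds for the spherical distance.

\emph{Step 3: convergence.} Let $g:X_m\to X_m'$ be the Teichm\"uller map isotopic to $\chi_m$. Then $k=g^{-1}\circ\chi_m$ is $4$-quasiconformal and isotopic to the identity. We have $\chi_0=g_0\circ k_0$, where $g_0$ is a lift of $g$. The map $g_0$ has dilatation $e^{2\tau_m}$ and fixes $0,1,\infty$, so it moves points by a spherical distance of at most $C\tau_m$. Since $H_{\omega,y'}=\chi_0\circ H_{\omega,y}$, estimates~\eqref{eq:tau} and~\eqref{eq:move} show that the uniform distance between $H_{\omega,y'}$ and $H_{\omega,y}$ is at most $C\beta^{\eta N/4}$. Hence the maps $H_{\omega,y}$ converge to a limit $H_\omega$, uniformly on $\G$.

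Finally, let $\alpha$ be a diffeomorphism of $[0,1]$ equal to the identity near the endpoints. The map $(u,t)\mapsto(\alpha(u),t)$ induces self-maps of the spheres $X_n$. They commute with $R$ and are isotopic to the identity through maps of the same form. Their dilatation depends only on $\alpha$. By~\eqref{eq:move}, $H_\omega(\alpha(u),t)=H_\omega(u,t)$. Such maps $\alpha$ act transitively on $(0,1)$, so $H_\omega$ does not depend on $u$.
\end{proof}

\begin{corollary}\label{cor:rational}
If $\omega$ is tame, then equipotential gluing converges. The curve $\Gamma_\omega$ is surjective. The limit $R_\omega$ of $R_{\omega,y}$ is a quadratic rational map, and $R_\omega(\Gamma_\omega(t))=\Gamma_{T\omega}(2t)$.
\end{corollary}

\begin{proof}
All the parameters $T^n\omega$ are tame, and a uniform limit of surjections from a compact space is surjective. The map $R_{\omega,y}$ is determined by the marked sphere $X(T\omega,2y)$ up to finitely many choices of square roots. So it stays in a compact family of quadratic maps. Every limit map satisfies the stated equation, which determines it uniquely.
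\end{proof}

\section{Matings}\label{s:matings}

\subsection{Bounds on ray classes}

Fix $0<\varepsilon\le1$ and a positive integer $L$. The \emph{strips of level $n$} in $X(\omega,y)$ are the sets
\[H_{\omega,y}\left([0,1]\times\left[\frac j{2^nL},\frac{j+1}{2^nL}\right]\right),\qquad 0\le j<2^nL.\]
The \emph{center} of a strip is the image of the center of the rectangle. Distinct strips have distinct centers. The map $R^n$ sends each strip of level $n$ onto a strip of level $0$, taking center to center.

\begin{defi}
A pair $(\omega,y)$ is \emph{$(\varepsilon,L)$-fine} if the marked points of $X(\omega,y)$ are more than $2\varepsilon$ apart, the strips of level $0$ have diameter less than $\varepsilon/2$, and the rays have diameter less than $\varepsilon/(4L+2)$.
\end{defi}

\begin{lemma}\label{lem:fine}
Suppose that $(T^n\omega,2^ny)$ is $(\varepsilon,L)$-fine. Let $C\subset X(\omega,y)$ be a connected set such that $R^n(C)$ has diameter less than $\varepsilon/2$. Then $C$ meets at most $2L$ strips of level $n$. Moreover, $C$ lies in a topological disc $U$ that contains at most one marked point and is mapped by $R^n$ onto a round disc of radius $\varepsilon$.
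\end{lemma}

\begin{proof}
Let $B$ be the disc of radius $\varepsilon$ around a point of $R^n(C)$, and let $U$ be the component of its preimage containing $C$. The disc $B$ contains at most one marked point, and $U\to B$ can be branched only over that point. So $U$ is a disc, that point has a single preimage in $U$, and the degree of $U\to B$ is at most two. In particular, $U$ contains at most one marked point.

A strip of level $n$ that meets $C$ is mapped into $B$, so it lies in $U$. Each of the $L$ centers of level $0$ has at most two preimages in $U$. Hence there are at most $2L$ such strips.
\end{proof}

\begin{proposition}\label{pr:classes}
For each $\G=\G(V_0,\eta,N_0)$ there are an open set $\U\supset\G$ and an integer $L$ with the following properties.
\begin{enumerate}
\item If the orbit of $\omega$ visits $\U$ infinitely often, then every ray class of $\omega$ is a tree with at most $2L$ rays and at most one marked point. In particular, $M(\omega)$ is a sphere.
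\item If the orbit of $\omega$ visits $\G$ infinitely often, then $\omega$ is tame, and $\Gamma_\omega$ induces a homeomorphism $M(\omega)\to\CS$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:conv}, the marked points of $X(\omega,y)$ are uniformly separated for $\omega\in\G$ and $y\le1$. This determines $\varepsilon$. The curves $\Gamma_\omega$, $\omega\in\G$, are equicontinuous, so we can choose $L$ such that arcs of length $1/L$ have images of diameter less than $\varepsilon/4$. By uniform convergence there is $y_0$ such that $(\omega,y)$ is $(\varepsilon,L)$-fine for all $\omega\in\G$ and $y\le y_0$. Let $\U$ be the open set of all $\omega$ for which $(\omega,y_0)$ is $(\varepsilon,L)$-fine.

(1) Let $C$ be a connected union of at most $2L+1$ rays of $\omega$. Take $n$ with $T^n\omega\in\U$, so large that no interval of length $1/(2^nL)$ contains two of their angles. Put $y=2^{-n}y_0$. Then $R^n(C)$ has diameter less than $\varepsilon/2$. By Lemma~\ref{lem:fine}, the set $C$ consists of at most $2L$ rays and contains at most one marked point. It follows that the same holds for every ray class.

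Suppose that $C$ is a cycle. Each of its sides contains an arc of the equator. Take $n$ so large that $R^n$ maps both arcs onto the whole equator. One side of $C$ lies in the disc $U$ of Lemma~\ref{lem:fine}. So the equator of $X(T^n\omega,y_0)$ lies in a disc of radius $\varepsilon$. But every point of this sphere is within $\varepsilon/2$ of the equator, and $3\varepsilon/2<\pi$. This is a contradiction. Hence the classes are trees, and Lemma~\ref{lem:moore} applies.

(2) The parameter $\omega$ is tame, since an iterate of it is tame. Suppose that $\Gamma_\omega(t_1)=\cdots=\Gamma_\omega(t_k)=z$ for distinct angles $t_i$. Fix $n$ with $T^n\omega\in\G$ such that no interval of length $1/(2^nL)$ contains two of them. By Corollary~\ref{cor:rational}, the maps $R^n$ converge as $y\to0$. So there is a disc $C$ around $z$ such that $R^n(C)$ has diameter less than $\varepsilon/2$ for all small $y$. For small $y$ this disc contains the $k$ rays. Lemma~\ref{lem:fine} gives $k\le2L$.

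Consider the map $X(\omega,1)\to\CS$ that sends the ray of angle $t$ to $\Gamma_\omega(t)$. It is a uniform limit of homeomorphisms. So each of its fibers is a decreasing intersection of closed discs, and hence is connected. A fiber is a union of ray classes, and we have just seen that it consists of finitely many rays. Therefore it is a single ray class. The induced map $M(\omega)\to\CS$ is a continuous bijection from a compact space, hence a homeomorphism.
\end{proof}

\subsection{The exceptional angles}

\begin{proof}[Proof of Theorem~\ref{th:conf}]
Fix $\xi$ and $\rho>\lambda_3$, and take $\G$ from Corollary~\ref{cor:returns}. Outside a set of angles of dimension at most $\log_2\rho$, the orbit of $\omega$ visits $\G$ infinitely often. Then Corollary~\ref{cor:rational} and Proposition~\ref{pr:classes} apply to every $T^n\omega$. They give all the statements of the theorem, with $R_n=R_{T^n\omega}$ and $\Gamma_n=\Gamma_{T^n\omega}$. So the set of angles for which the theorem fails has dimension at most $\log_2\rho$. Now let $\rho\to\lambda_3$.
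\end{proof}

The next proposition is the first part of Theorem~\ref{th:top}.

\begin{proposition}\label{pr:upper}
Let $p,q\in\J$. For all $\theta$ outside a set of Hausdorff dimension at most $d_1$, the mating $M(p,q,\theta)$ is a sphere with six distinct marked points. For a dense set of angles it is not a sphere.
\end{proposition}

\begin{proof}
The sets $\G(j,1/j,j)$ exhaust the tame parameters. Let $\U_j$ be their neighborhoods from Proposition~\ref{pr:classes}. Let $Z_j$ be the closed invariant set of parameters whose orbits avoid $\U_1\cup\cdots\cup\U_j$. The intersection of the sets $Z_j$ has no tame points. By Corollary~\ref{cor:entropy} and~\eqref{eq:usc}, we have $\lim\kappa(Z_j)\le\lambda_1$.

Suppose that $M(\omega)$ is not a sphere with distinct marked points. Then the orbit of $\omega$ visits each $\U_i$ only finitely often. So $\omega\in\bigcup_nT^{-n}(Z_j)$ for every $j$. Over a fixed $\xi$, the angles of this union have dimension at most $\log_2\kappa(Z_j)$. Letting $j\to\infty$ proves the first statement.

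For the second, fix $n$ and choose $t,t'$ with $\gamma_{n+1}(t)=0$ and $\gamma_{n+1}'(t')=0$. If $2^{n+1}\theta=t+t'$, then a ray of $T^{n+1}\omega$ joins the two critical values. Its two preimages join the critical points and form a cycle. The preimage of this cycle under $R^n$ is a finite union of rays separating the sphere, so it contains a cycle. By Lemma~\ref{lem:moore}, $M(\omega)$ is not a sphere. As $n$ varies, these angles $\theta$ form a dense set.
\end{proof}

\section{The twin dragon}\label{s:dragon}

Let $p=q=q_*$. The polynomial $h_{q_*}$ is affinely conjugate to $z^2+c$, where $c=-2/(q_*+1)\approx-0.228+1.115i$ is the landing point of the parameter ray $1/4$, see~\cite{milnor}. Take for both $\varphi$ and $\psi$ its invariant coordinate, and write $\gamma$ for the Carath\'eodory loop.

The marked points $0,1,q_*$ have the unique external angles $1/4$, $1/2$, $0$, respectively. The rays $1/8$ and $5/8$ land at the critical point. They cut the dendrite into two closed halves, on each of which the polynomial is injective. Call $(t,t')$ a \emph{landing pair} if $\gamma(t)=\gamma(t')$. We get the following rule. If $(2t,2t')$ is a landing pair, and $t,t'$ lie in the same closed half-circle with endpoints $1/8$ and $5/8$, then $(t,t')$ is a landing pair.

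\subsection{A Cantor set of cycles}

Let $Q=[0,1/7]\times[-3/7,0]$. Define $A:Q\to Q$ by $A(t,t')=(t/2,t'/2)$. Let $B:Q\to Q$ be the composition
\begin{equation}\label{eq:B}
(t,t')\mapsto\left(\frac t2+\frac12,\frac{t'}2+\frac12\right)\mapsto\left(\frac t4+\frac14,\frac{t'}4+\frac14\right)\mapsto\left(\frac t8+\frac18,\frac{t'}8-\frac38\right).
\end{equation}
Each step is inverse to doubling modulo $1$. Both angles of $A(t,t')$ lie in $[-3/8,1/8]$. All six new angles in~\eqref{eq:B} lie in $[1/8,5/8]$ modulo $1$. So $A$ and all three steps of $B$ take landing pairs to landing pairs.

\begin{proof}[End of the proof of Theorem~\ref{th:top}]
The landing pairs in $Q$ form a closed set that contains $(0,0)$ and is invariant under $A$ and $B$. So this set contains the attractor of $\{A,B\}$.

The maps $A$ and $B$ act on the number $\vartheta=-(t+t')$ by $\vartheta\mapsto\vartheta/2$ and $\vartheta\mapsto\vartheta/8+1/4$. That is, they add the blocks $0$ and $010$ to the beginning of its binary expansion. These two contractions map $[0,2/7]$ to the disjoint intervals $[0,1/7]$ and $[1/4,2/7]$. The dimension $d$ of their attractor therefore satisfies $2^{-d}+8^{-d}=1$, so $d=d_1$.

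Let $\vartheta\ne0$ be a point of this attractor. Then $\theta=-\vartheta$ is equal to $t+t'$ for a landing pair of distinct angles. The gluing $t\mapsto\theta-t$ exchanges $t$ and $t'$, so the two rays form a cycle. By Lemma~\ref{lem:moore} the mating is not a sphere.
\end{proof}

\subsection{Divergence}

\begin{lemma}\label{lem:growth}
Let $w$ be a concatenation of blocks $0$ and $010$ containing $j$ blocks $010$. Suppose that the binary expansion of $-\theta$ starts with $v\,110\,w$, where $v$ is any word of length $n$. Let $N$ be the length of this prefix. Then
\[V(X(\omega,2^{-N}))\ge c_0\,2^{j-n},\]
where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stretch}(2) we may assume that the expansion continues with $010\,010\ldots$, so that $2^N\theta=-2/7$. This angle is the sum of the landing pair $(1/7,-3/7)$, the fixed point of $B$. Let $\delta$ be the corresponding cycle in $X(T^N\omega,1)$.

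Apply to this pair the maps $A$ and $B$ according to the blocks of $w$, read from right to left. Every pair obtained, including the intermediate pairs in~\eqref{eq:B}, defines a cycle for the gluing angle equal to its sum. Each cycle is a lift of the previous one. The angles are not dyadic, so the cycles avoid the marked points.

The gluing preserves the arc from the second angle of a pair to the first. Hence $a_i$ and $b_i$ lie on the same side of the cycle for every $i$. Among the angles $0,1/2,1/4$, this arc contains only $0$ for a pair in $Q$. For the two intermediate pairs in~\eqref{eq:B} it contains only $1/2$ and only $1/4$, respectively.

So a block $0$ gives the step $\tA_2\to\tA_2$, of weight $1$. A block $010$ gives the steps $\tA_2\to\tA_1\to\tA_0\to\tA_2$, of total weight $2$ by Lemma~\ref{lem:types}. We get a lineage of $\delta$ of weight $2^j$ corresponding to $w$.

The block $110$ differs from $010$ only in the digit of the third step. By the third row of the table in the proof of Lemma~\ref{lem:types}, this step now gives a curve of type $\{a_0,a_1,b_2\}$, again with weight $2$. This curve separates $a_i$ from $b_i$ for each $i=0,1,2$. For either digit, a curve with this property has a preimage of weight $1/2$ with the same property. So the lineage continues through $v$, and its total weight is $2^{j+1-n}$.

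The marked sphere $X(T^N\omega,1)$ and the curve $\delta$ do not depend on $v$ and $w$. Fix an annulus around $\delta$, of modulus $m$. Its lifts under $R^N$ that are homotopic to the last curve of the lineage are disjoint, and their moduli add up to at least $2^{j+1-n}m$. By the Gr\"otzsch inequality there is a single annulus with at least this modulus in the same class. The lemma follows from Subsection~\ref{ss:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}]
Fix $i,j\ge1$. Let $\mathcal W$ be the set of words made of $i$ blocks $0$ and $j$ blocks $010$. It consists of $\binom{i+j}j$ distinct words of length $i+3j$. Choose integers $r_k$, and put
\[n_k=r_kj-k,\qquad N_k=n_k+3+r_k(i+3j).\]
Let $r_k$ grow so fast that $N_{k-1}<n_k$ and $N_{k-1}+k=o(r_k)$.

Let $E$ be the set of angles $\theta$ such that, for every $k$, the first $n_k$ digits of $-\theta$ are followed by $110$ and then by $r_k$ words from $\mathcal W$. All other digits are free. By Lemma~\ref{lem:growth}, we have $V(X(\omega,2^{-N_k}))\ge c_02^k$ for $\theta\in E$. So the marked spheres are unbounded in moduli space.

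Choose the free digits and the words from $\mathcal W$ independently and uniformly. This defines a measure on $E$. Up to a vanishing error, the number of random bits per digit is smallest at the positions $N_k$. The mass distribution principle gives
\[\dim E\ge\frac{j+\log_2\binom{i+j}j}{i+4j}.\]
The series
\[\sum_{i,j\ge0}2^j\binom{i+j}jx^{i+4j}=\frac1{1-x-2x^4}\]
has radius of convergence $1/\lambda_2$, and only polynomially many of its terms have a given degree. Hence the supremum of our lower bounds over $i$ and $j$ is $d_2$.

So the angles with unbounded marked spheres have dimension at least $d_2$. Since $d_2>d_1$, this remains true after we remove the exceptional set of Proposition~\ref{pr:upper}.
\end{proof}

\end{document}
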